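\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PC}{\mathbf{P}}
\newcommand{\EC}{\mathbf{E}}
\newcommand{\FC}{\mathbf{F}}
\newcommand{\QP}{\mathcal{Q}(\mathbf{P})}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\ModP}{\mathrm{Mod}\text{-}\mathbf{P}}
\newcommand{\fpP}{\mathrm{fp}(\mathbf{P}^{\mathrm{op}},\mathbf{Ab})}
\newcommand{\Rows}{\mathrm{Rows}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
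\newcommand{\row}[2]{(#1\;\;#2)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The image closure of the category of finitely presented functors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From the cospans in an additive category $\PC$, Posur built a category $\QP$ and showed that it is equivalent to the closure of the category of finitely presented functors $\PC^{\mathrm{op}}\to\Ab$ under images. We give a short, self-contained proof. A cospan determines a functor with one generator, and the annihilator of this generator consists of the syzygies of the cospan. This identifies the morphisms, and one short exact sequence then supplies both images and cokernels. No universal property has to be checked by a calculation in $\QP$.

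The same method gives Posur's characterization of the abelian case, without an appeal to Freyd's theorem, and his explicit formulas. We also shorten the proof that syzygy inclusion is decidable over his non-coherent ring.
\end{abstract}

\tableofcontents

\section{Introduction}

To compute with a module, one has to describe it by finitely many data. The usual choice is a presentation matrix. Its categorical form is the Freyd category of an additive category $\PC$, a model of the category $\fpP$ of finitely presented functors \cite{Freyd,PosFreyd}. The system \textsc{Macaulay2} \cite{M2} also allows a pair of matrices, one for generators and one for relations. In \cite{Pos}, Posur turned this second description into a category $\QP$ whose objects are the cospans in $\PC$. His main theorem \cite[Theorem 3.8, Corollaries 3.9 and 3.10]{Pos} embeds $\QP$ into the category $\ModP$ of additive functors $\PC^{\mathrm{op}}\to\Ab$, compatibly with cokernels and images, and identifies it with the closure of $\fpP$ under images.

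The proof in \cite{Pos}, which is the only one we know of, first develops the structure of $\QP$ by calculating with syzygies and their witnesses \cite[Sections 2.3--2.7]{Pos}. It verifies the universal property of cokernels, shows that monos are normal, deduces that a morphism which is mono and epi is invertible, and constructs universal epi-mono factorizations. These constructions are then compared with their counterparts in $\ModP$.

The purpose of this paper is to show that all these calculations can be omitted. Write $\gen{\gamma}$ for the functor of morphisms that factor through $\gamma$. A cospan $(\gamma,\rho)$ stands for the subquotient $(\gen{\gamma}+\gen{\rho})/\gen{\rho}$. A morphism $\alpha$ into a cospan $(\gamma',\rho')$ gives a chain
\[
 \gen{\rho'}\ \subseteq\ \gen{\alpha\cdot\gamma'}+\gen{\rho'}\ \subseteq\ \gen{\gamma'}+\gen{\rho'}.
\]
Its lower quotient is the image of $\alpha$, its upper quotient is the cokernel of $\alpha$, and both are again given by cospans. Hence $\QP$ inherits its cokernels and images from $\ModP$, and there is nothing left to compare.

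In Section \ref{section:category}, we recall the definition of $\QP$ and set up notation for cyclic functors. In Section \ref{section:modules}, we prove the main theorem (Theorem \ref{theorem:main} and Corollary \ref{corollary:closure}). Section \ref{section:abelian} derives the characterization of the abelian case \cite[Theorem 4.1]{Pos}. These sections use only the Yoneda lemma and elementary facts on abelian categories. In the last Section \ref{section:applications}, we read off the formulas needed for an implementation and give a short proof of the decidability result \cite[Theorem 5.2]{Pos}.

The theorems and formulas below are Posur's, and our contribution lies in the proofs. The argument for full faithfulness condenses \cite[Lemmas 3.5 and 3.7]{Pos}, and the test for monos in Lemma \ref{lemma:epi_mono} is also used in \cite{Pos}. Treating functors like modules over a ring follows Mitchell \cite{Mitchell}. Letting the functor category supply the universal properties is the method of one of Freyd's two proofs that weak kernels make $\fpP$ abelian \cite{Freyd}. Quotients of functors $\gen{\gamma}$, in the same bracket notation, were used by Wiltshire-Gordon \cite{WG} for the linearized category of finite sets.

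\begin{convention}
Throughout, $\PC$ is a small additive category. As in \cite{Pos}, we compose from left to right, so $\alpha\cdot\beta$ means first $\alpha$ and then $\beta$, and matrices of morphisms act on rows. In the abelian category $\ModP$, kernels, cokernels and images are formed objectwise. We abbreviate $\Hom_\PC(-,A)$ by $(-,A)$. A functor is \textbf{finitely presented} if it is isomorphic to $\coker(-,\rho)$ for a morphism $\rho$ in $\PC$. A subcategory is \textbf{replete} if it is closed under isomorphisms. A \textbf{weak kernel} of $\alpha$ is a morphism $\kappa$ with $\kappa\cdot\alpha=0$ through which every $\tau$ with $\tau\cdot\alpha=0$ factors.
\end{convention}

\section{The category \texorpdfstring{$\QP$}{Q(P)}}\label{section:category}

This section contains the definition of $\QP$ and the language in which we will study it. Our running example is the category $\Rows_R$ of the left modules $R^{1\times n}$ over a ring $R$, whose morphisms are matrices.

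\subsection{Cospans and syzygies}

We denote a \textbf{cospan} $(A\xrightarrow{\gamma}\Omega\xleftarrow{\rho}C)$ in $\PC$ by $[\gamma,\rho]$. From now on, $X$ and $X'$ stand for cospans
\[
 X=(A\xrightarrow{\gamma}\Omega\xleftarrow{\rho}C),\qquad
 X'=(A'\xrightarrow{\gamma'}\Omega'\xleftarrow{\rho'}C').
\]

\begin{definition}
A \textbf{syzygy} of $X$ is a morphism $\sigma\colon S\to A$ such that $\sigma\cdot\gamma=\omega\cdot\rho$ for some $\omega\colon S\to C$, called a \textbf{witness}. The syzygies form a subfunctor $\Syz X\subseteq(-,A)$. A morphism $\alpha\colon A\to A'$ \textbf{respects syzygies} if $\sigma\cdot\alpha$ is a syzygy of $X'$ for every syzygy $\sigma$ of $X$.
\end{definition}

\begin{definition}[{\cite[Sections 2.3 and 2.4]{Pos}}]
The objects of $\QP$ are the cospans in $\PC$, and
\[
 \Hom_{\QP}(X,X'):=
 \frac{\{\alpha\colon A\to A'\mid \alpha\text{ respects syzygies}\}}
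      {\{\alpha\colon A\to A'\mid \alpha\text{ is a syzygy of }X'\}}.
\]
We write $\overline{\alpha}$ for the class of $\alpha$. Composition and identities are induced by those of $\PC$.
\end{definition}

That these data form an additive category will come out of the proof of Theorem \ref{theorem:main}.

\subsection{Cyclic functors}

Let $F\in\ModP$ and $x\in F(A)$. For $\sigma\colon S\to A$, put $\sigma\cdot x:=F(\sigma)(x)$. The Yoneda morphism
\[
 (-,A)\longrightarrow F\colon\quad \sigma\mapsto\sigma\cdot x
\]
has an image $\gen{x}\subseteq F$, the \textbf{cyclic functor} generated by $x$, and a kernel $\Ann(x)\subseteq(-,A)$, the \textbf{annihilator} of $x$. So $\gen{x}\simeq(-,A)/\Ann(x)$, and the Yoneda lemma gives, for every $G\in\ModP$, a bijection
\begin{equation}\label{equation:cyclic}
 \Hom(\gen{x},G)\xrightarrow{\ \sim\ }\{y\in G(A)\mid\Ann(x)\subseteq\Ann(y)\}\colon\quad \nu\mapsto\nu(x).
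\end{equation}
The morphism corresponding to $y$ has image $\gen{y}$.

We apply this notation also to a morphism $\alpha\colon A\to B$ in $\PC$, viewed as an element of $(-,B)$. Then $\gen{\alpha}=\im(-,\alpha)$ and $\Ann(\alpha)=\ker(-,\alpha)$. In particular, $\kappa$ is a weak kernel of $\alpha$ if and only if $\Ann(\alpha)=\gen{\kappa}$. If $\beta$ has the same range as $\alpha$, then
\begin{equation}\label{equation:sum}
 \gen{\alpha}+\gen{\beta}=\big\langle\col{\alpha}{\beta}\big\rangle.
\end{equation}

\section{The embedding into the category of modules}\label{section:modules}

Our goal in this section is the main theorem. We begin by attaching a cyclic functor to each cospan.

\begin{construction}
Let $g_X$ be the class of $\gamma$ in $(-,\Omega)/\gen{\rho}$, and set
\[
 M(X):=\gen{g_X}=\frac{\gen{\gamma}+\gen{\rho}}{\gen{\rho}}.
\]
Since $\sigma\cdot g_X=0$ means that $\sigma\cdot\gamma$ factors through $\rho$, we have
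\begin{equation}\label{equation:ann}
 \Ann(g_X)=\Syz X.
\end{equation}
We let $\EC\subseteq\ModP$ be the full subcategory of all functors isomorphic to some $M(X)$. As $M[\id_\Omega,\rho]=\coker(-,\rho)$, it contains the finitely presented functors, and in particular the representable ones.
\end{construction}

\begin{lemma}\label{lemma:epi_mono}
Let $\FC\subseteq\ModP$ be a full subcategory that contains the representable functors and is closed under cokernels. A morphism $\nu\colon F\to G$ of $\FC$ is mono (resp.\ epi) in $\FC$ if and only if it is so in $\ModP$.
\end{lemma}
\begin{proof}
The ``if'' part holds for any subcategory. Let $\nu$ be mono in $\FC$ and $\nu(x)=0$ for some $x\in F(A)$. The Yoneda morphism $(-,A)\to F$ of $x$ lies in $\FC$ and composes to zero with $\nu$, so $x=0$. Let $\nu$ be epi in $\FC$. The projection $G\to\coker\nu$ lies in $\FC$ and composes to zero with $\nu$, so $\coker\nu=0$.
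\end{proof}

\begin{theorem}\label{theorem:main}
The rule $M(\overline{\alpha})\colon g_X\mapsto\alpha\cdot g_{X'}$ defines a full and faithful additive functor
\[
 M\colon\QP\longrightarrow\ModP.
\]
Its essential image $\EC$ is closed under cokernels and images in $\ModP$. The category $\QP$ has cokernels and essentially unique epi-mono factorizations, and $M$ preserves both. In particular, it preserves images.
\end{theorem}
\begin{proof}
\emph{Morphisms.} The elements of $M(X')(A)$ are the $\alpha\cdot g_{X'}$ with $\alpha\colon A\to A'$. By \eqref{equation:cyclic} and \eqref{equation:ann}, the morphisms $M(X)\to M(X')$ are therefore given by $g_X\mapsto\alpha\cdot g_{X'}$ for exactly those $\alpha$ that respect syzygies. Such a morphism is zero if and only if $\alpha$ is a syzygy of $X'$. Thus $M$ is an isomorphism on each $\Hom$ group. The composite of the morphisms given by $\alpha$ and $\beta$ is given by $\alpha\cdot\beta$, and identities give identities. Hence composition in $\QP$ is well defined, and $M$ is an equivalence of $\QP$ with $\EC$. Both categories are additive, since $M[\id_0,\id_0]=0$ and $M[\gamma\oplus\gamma',\rho\oplus\rho']\simeq M(X)\oplus M(X')$.

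\emph{Closure.} For $\overline{\alpha}\colon X\to X'$, the image of $M(\overline{\alpha})$ is $\gen{\alpha\cdot g_{X'}}$, which is the first term of the short exact sequence
\[
 0\longrightarrow
 \frac{\gen{\alpha\cdot\gamma'}+\gen{\rho'}}{\gen{\rho'}}
 \longrightarrow
 \frac{\gen{\gamma'}+\gen{\rho'}}{\gen{\rho'}}
 \longrightarrow
 \frac{\gen{\gamma'}+\gen{\rho'}}{\gen{\alpha\cdot\gamma'}+\gen{\rho'}}
 \longrightarrow0.
\]
The middle term is $M(X')$. Using \eqref{equation:sum} and $\gen{\alpha\cdot\gamma'}\subseteq\gen{\gamma'}$ for the last term, we obtain
\begin{equation}\label{equation:im_coker}
 \im M(\overline{\alpha})=M[\alpha\cdot\gamma',\rho'],\qquad
 \coker M(\overline{\alpha})\simeq M\big[\gamma',\col{\rho'}{\alpha\cdot\gamma'}\big].
\end{equation}
Since $M$ is full, $\EC$ is closed under images and cokernels.

\emph{Preservation.} As $\EC$ is full, the cokernel and the image factorization of one of its morphisms, formed in $\ModP$, are a cokernel and an epi-mono factorization in $\EC$. So both exist in $\EC\simeq\QP$. Cokernels are unique up to isomorphism, hence preserved. By Lemma \ref{lemma:epi_mono}, every epi-mono factorization in $\EC$ is one in $\ModP$. Thus it is preserved, and it is unique up to a unique isomorphism.
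\end{proof}

\begin{corollary}\label{corollary:closure}
The category $\EC\simeq\QP$ is the smallest full and replete subcategory of $\ModP$ that
\begin{enumerate}
 \item contains the representable functors and is closed under cokernels and images.
\end{enumerate}
It is also the smallest one that
\begin{enumerate}
 \setcounter{enumi}{1}
 \item contains $\fpP$ and is closed under images.
\end{enumerate}
Both statements remain true if only additive subcategories are considered.
\end{corollary}
\begin{proof}
By Theorem \ref{theorem:main}, $\EC$ is additive and satisfies (1). Property (1) implies (2) by the definition of a finitely presented functor. A full and replete subcategory with property (2) contains $\EC$, because $M(X)$ is the image of the Yoneda morphism $(-,A)\to\coker(-,\rho)$ of $g_X$.
\end{proof}

\begin{example}
For $\PC=\Rows_R$, evaluation at $R^{1\times1}$ identifies $\ModP$ with the category of left $R$-modules. Then $\EC$ consists of the finitely generated submodules of finitely presented modules.
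\end{example}

\section{The abelian case}\label{section:abelian}

In this section, we prove the following theorem. It includes Freyd's theorem, which is the equivalence of (1) and (4).

\begin{theorem}\label{theorem:abelian}
For a small additive category $\PC$, these conditions are equivalent:
\begin{enumerate}
 \item every morphism in $\PC$ has a weak kernel,
 \item every morphism in $\QP$ has a kernel,
 \item $\QP$ is abelian,
 \item $\fpP$ is abelian,
 \item $\EC=\fpP$,
 \item there is an equivalence of categories $\QP\simeq\fpP$,
 \item every morphism in $\fpP$ factors there as an epi followed by a mono.
\end{enumerate}
\end{theorem}

The proof of (7) below yields essentially unique factorizations, so one may equally well demand uniqueness in that condition.

\subsection{Kernels}

For $\overline{\alpha}\colon X\to X'$, the morphism $M(\overline{\alpha})$ sends $\sigma\cdot g_X$ to the class of $\sigma\cdot\alpha\cdot\gamma'$ modulo $\gen{\rho'}$. Hence
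\begin{equation}\label{equation:ker}
 \ker M(\overline{\alpha})=\{\sigma\cdot g_X\mid\sigma\in\Syz[\alpha\cdot\gamma',\rho']\}.
\end{equation}

\begin{lemma}\label{lemma:syz_cyclic}
If $\row{\pi}{\omega}\colon K\to A\oplus C$ is a weak kernel of $\col{\gamma}{\rho}$, then $\Syz X=\gen{\pi}$.
\end{lemma}
\begin{proof}
A morphism $\sigma$ is a syzygy if and only if $\row{\sigma}{\lambda}\cdot\col{\gamma}{\rho}=0$ for some $\lambda$. This holds if and only if $\row{\sigma}{\lambda}=u\cdot\row{\pi}{\omega}$ for some $\lambda$ and $u$, that is, if and only if $\sigma\in\gen{\pi}$.
\end{proof}

A generator $\pi$ of $\Syz X$ is what is called a biased weak pullback projection in \cite[Section 4.1]{Pos}.

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{theorem:abelian}]
$(1)\Rightarrow(3),(4),(5)$: By Lemma \ref{lemma:syz_cyclic}, the syzygy functor of every cospan is cyclic. So $M(X)\simeq(-,A)/\Syz X$ is finitely presented, which proves (5). Given $\overline{\alpha}\colon X\to X'$, write $\Syz[\alpha\cdot\gamma',\rho']=\gen{\pi}$. Then \eqref{equation:ker} gives
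\begin{equation}\label{equation:ker_cyclic}
 \ker M(\overline{\alpha})=\gen{\pi\cdot g_X}=M[\pi\cdot\gamma,\rho].
\end{equation}
Thus $\EC=\fpP$ is a full additive subcategory of $\ModP$ that is closed under kernels and cokernels. It is therefore abelian, which proves (3) and (4).

The implications $(3)\Rightarrow(2)$, $(4)\Rightarrow(7)$ and $(5)\Rightarrow(6)$ are immediate, and $(6)\Rightarrow(7)$ follows from Theorem \ref{theorem:main}. It remains to deduce (1) from each of (2) and (7). Fix $\alpha\colon A\to B$ in $\PC$.

$(2)\Rightarrow(1)$: Let $\iota\colon K\to(-,A)$ be a kernel of $(-,\alpha)$ in $\EC$. Since $K$ is cyclic, $\im\iota=\gen{\kappa}$ for some $\kappa$, and $\kappa\cdot\alpha=0$. If $\tau\cdot\alpha=0$, then $(-,\tau)$ factors through $\iota$, so $\tau\in\gen{\kappa}$. Thus $\kappa$ is a weak kernel of $\alpha$.

$(7)\Rightarrow(1)$: The case $\gamma'=\id$ of \eqref{equation:im_coker} shows that $\fpP$ is closed under cokernels. By Lemma \ref{lemma:epi_mono}, an epi-mono factorization of $(-,\alpha)$ in $\fpP$ is thus one in $\ModP$, and so $\gen{\alpha}$ is finitely presented. This means that $\gen{\alpha}$ has a generator $\beta\colon D\to B$ with $\Ann(\beta)=\gen{\rho}$ for some $\rho\colon C\to D$. We finish with the classical change of generators in a presentation. Write $\alpha=u\cdot\beta$ and $\beta=v\cdot\alpha$, and set
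\[
 \kappa:=\begin{pmatrix}\id_A-u\cdot v\\ \rho\cdot v\end{pmatrix}\colon A\oplus C\longrightarrow A.
\]
Then $\kappa\cdot\alpha=0$. If $\tau\cdot\alpha=0$, then $\tau\cdot u\in\Ann(\beta)$, say $\tau\cdot u=\omega\cdot\rho$, and so $\row{\tau}{\omega}\cdot\kappa=\tau$. Thus $\kappa$ is a weak kernel of $\alpha$.
\end{proof}

\section{Computational applications}\label{section:applications}

We now show that passing through $\ModP$ loses none of the algorithms of \cite{Pos}. Following that paper, we say that $\PC$ has \textbf{decidable syzygy inclusion} if there is an algorithm that decides $\Syz X\subseteq\Syz X'$ whenever $A=A'$ and that, if the inclusion holds, converts witnesses for $X$ into witnesses for $X'$.

\subsection{Formulas for the universal morphisms}

\begin{construction}\label{construction:formulas}
Let $\overline{\alpha}\colon X\to X'$ be a morphism and $T$ an object in $\QP$.
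\begin{enumerate}
 \item \emph{Cokernel.} The projection is $\overline{\id}\colon X'\to\big[\gamma',\col{\rho'}{\alpha\cdot\gamma'}\big]$. If $\overline{\tau}\colon X'\to T$ satisfies $\overline{\alpha}\cdot\overline{\tau}=0$, the induced morphism is represented by $\tau$.
 \item \emph{Epi-mono factorization.} It is $X\xrightarrow{\overline{\id}}[\alpha\cdot\gamma',\rho']\xrightarrow{\overline{\alpha}}X'$. The isomorphism to any other epi-mono factorization $\overline{\tau_1}\cdot\overline{\tau_2}$ is represented by $\tau_1$.
 \item \emph{Lift along a mono.} Let $\overline{\alpha}$ be mono, and let $\overline{\tau}\colon T\to X'$ compose to zero with the cokernel projection, so that $\tau\cdot\gamma'=\zeta_1\cdot\rho'+\zeta_2\cdot\alpha\cdot\gamma'$ for some $\zeta_1,\zeta_2$. The lift of $\overline{\tau}$ is $\overline{\zeta_2}$.
 \item \emph{Colift along an epi.} Let $\overline{\alpha}$ be epi. Its cokernel projection vanishes, so $\gamma'=\zeta_1\cdot\rho'+\zeta_2\cdot\alpha\cdot\gamma'$ for some $\zeta_1,\zeta_2$. Let $\overline{\tau}\colon X\to T$ be such that $\overline{\kappa}\cdot\overline{\alpha}=0$ always implies $\overline{\kappa}\cdot\overline{\tau}=0$. The colift of $\overline{\tau}$ is $\overline{\zeta_2\cdot\tau}$.
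 \item \emph{Kernel.} If $\Syz[\alpha\cdot\gamma',\rho']=\gen{\pi}$, the embedding is $\overline{\pi}\colon[\pi\cdot\gamma,\rho]\to X$. If $\overline{\tau}\colon T\to X$ satisfies $\overline{\tau}\cdot\overline{\alpha}=0$, then $\tau=u\cdot\pi$ for some $u$, and the induced morphism is $\overline{u}$.
\end{enumerate}
\end{construction}
\begin{proof}[Correctness of the construction]
If a morphism $M(Y)\to M(Z)$ sends $g_Y$ to $\beta\cdot g_Z$, then $\beta$ automatically respects syzygies, and the morphism is $M(\overline{\beta})$. So it suffices to form each morphism in $\ModP$ and to follow the generator. For (1), (2) and (5), the result is read off from \eqref{equation:im_coker} and \eqref{equation:ker_cyclic}.

In (3), $M(\overline{\alpha})$ is mono by Lemma \ref{lemma:epi_mono} and sends $\zeta_2\cdot g_X$ to $\tau\cdot g_{X'}$. Hence $M(\overline{\tau})$ has a lift, which sends $g_T$ to $\zeta_2\cdot g_X$.

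In (4), $M(\overline{\alpha})$ sends $\zeta_2\cdot g_X$ to $g_{X'}$, so it is epi. Applying the hypothesis to morphisms with representable source gives $\ker M(\overline{\alpha})\subseteq\ker M(\overline{\tau})$. Hence $M(\overline{\tau})$ has a colift, which sends $g_{X'}$ to $\zeta_2\cdot\tau\cdot g_T$.
\end{proof}

\begin{remark}
Decidable syzygy inclusion makes (1)--(4) effective. A morphism $\alpha$ respects syzygies if and only if $\Syz X\subseteq\Syz[\alpha\cdot\gamma',\rho']$. By \eqref{equation:ker}, the opposite inclusion decides whether $\overline{\alpha}$ is mono, and the hypothesis on $\overline{\tau}$ in (4) reads $\Syz[\alpha\cdot\gamma',\rho']\subseteq\Syz[\tau\cdot\gamma_T,\rho_T]$, where $T=[\gamma_T,\rho_T]$. Finally, $\beta\colon S\to\Omega$ factors through $\rho$ if and only if $\Syz(S\to0\leftarrow0)\subseteq\Syz[\beta,\rho]$, and a witness for $\id_S$ is then a factorization. This decides equality of morphisms and produces $\zeta_1$ and $\zeta_2$.
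\end{remark}

\subsection{A non-coherent ring}

Let $k$ be a computable field, and consider
\[
 R:=k[z,x_1,x_2,\dots]/(x_iz\mid i\geq1),\qquad
 R_n:=k[z,x_1,\dots,x_n]/(x_1z,\dots,x_nz).
\]
The monomials in the $x_i$ and the positive powers of $z$ form a $k$-basis of $R$. So $R_n$ is a subring of $R$, and setting $x_i=0$ for $i>n$ defines a ring retraction $R\to R_n$. The annihilator $(x_1,x_2,\dots)$ of $z$ is not finitely generated. Hence $\mathcal{Q}(\Rows_R)$ is not abelian, by Theorem \ref{theorem:abelian}.

We use the following standard consequence of Gr\"obner bases \cite{GP,BL}. Over a quotient of a polynomial ring in finitely many variables over $k$, such as $R_n$, one can compute a weak kernel of any matrix. One can also decide whether a matrix equation $Y\cdot\rho=\beta$ is solvable, and if so, find a solution.

\begin{theorem}
Syzygy inclusion is decidable in $\Rows_R$.
\end{theorem}
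\begin{proof}
Given cospans $X$ and $X'$ with $A=A'$, choose $n$ such that their four matrices have entries in $R_n$. For an $R_n$-module $N$, consider the following statement on rows with entries in $N$:
\[
 \text{for all }s,w\text{ with }s\cdot\gamma=w\cdot\rho,\text{ there is }w'\text{ with }s\cdot\gamma'=w'\cdot\rho'.\tag{$*$}
\]
It depends only on the isomorphism class of $N$. (It is an implication between pp formulas, as in the model theory of modules \cite{Prest}.) A matrix is a syzygy if and only if each of its rows is. So for $N=R$ and $N=R_{n+1}$, statement $(*)$ expresses $\Syz X\subseteq\Syz X'$ in $\Rows_R$ and in $\Rows_{R_{n+1}}$, respectively.

But $R\simeq R_{n+1}$ as $R_n$-modules. Indeed, each is the direct sum of $R_n$ and countably infinitely many summands $k[x_1,\dots,x_n]\cdot m\simeq R_n/(z)$. Here $m$ runs through the monomials $\neq1$ in $x_{n+1},x_{n+2},\dots$ for $R$, and through the positive powers of $x_{n+1}$ for $R_{n+1}$.

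We may therefore decide the inclusion over $R_{n+1}$. There we compute $\pi$ with $\Syz X=\gen{\pi}$ by Lemma \ref{lemma:syz_cyclic} and test whether $\pi\cdot\gamma'$ factors through $\rho'$. If the inclusion holds and $\sigma$ is a syzygy of $X$ over $R$, we find a witness for $X'$ by solving $Y\cdot\rho'=\sigma\cdot\gamma'$ over some $R_l$ that contains all entries. A solution exists over $R$, and the retraction carries it to one over $R_l$.
\end{proof}

\end{document}
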